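\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\rcas}{\mathrm{RCA}_0^*}
\newcommand{\wkl}{\mathrm{WKL}_0}
\newcommand{\wkls}{\mathrm{WKL}_0^*}
\newcommand{\cac}{\mathrm{CAC}}
\newcommand{\rttt}{\mathrm{RT}^2_2}
\newcommand{\crttt}{\mathrm{CRT}^2_2}
\newcommand{\srttt}{\mathrm{SRT}^2_2}
\newcommand{\EA}{\mathrm{I}\Delta_0+\mathrm{exp}}
\newcommand{\Icut}{\mathrm{I}^0_1}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cod}{\mathrm{Cod}}
\newcommand{\defd}{\mathclose\downarrow}
\newcommand{\condle}{\trianglelefteq}

\title{Short proofs for the cohesive and stable\\ Ramsey theorems over a weak base theory}
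\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ko{\l}odziejczyk and Sun showed that $\rcas+\crttt$ proves the cut $\Icut$ to be closed under exponentiation. We derive this, inside the theory, from the classical lower bound on bipartite Ramsey numbers by one application of the pigeonhole principle.

We also simplify the proof of their companion theorem, that $\rcas$ polynomially simulates $\wkls+\srttt$ for $\forall\Pi^0_3$ sentences. Our proof uses a single forcing, makes no case distinction on the available induction, and does not rely on any earlier simulation theorem for a Ramsey-theoretic principle.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs, $\rttt$, is $\forall\Pi^0_3$-conservative over the weak base theory $\rcas$, and hence so are its consequences. These principles can nevertheless be told apart by how much they shorten proofs. Ko{\l}odziejczyk, Wong and Yokoyama \cite{kwy} showed that $\rttt$ makes the definable cut $\Icut$ closed under exponentiation, which leads to non-elementary speedup. For the chain-antichain principle $\cac$, Kowalik \cite{kowalik} obtained a polynomial simulation instead.

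Ko{\l}odziejczyk and Sun \cite{ks} recently settled the corresponding questions for the cohesive and stable parts of $\rttt$, introduced in \cite{cjs}. Their two main theorems say that $\crttt$ implies exponential closure of $\Icut$, and that $\rcas$ polynomially simulates $\wkls+\srttt$ for $\forall\Pi^0_3$ sentences. To prove the first, they move to the coded subsets of an exponentially closed $\Sigma^0_1$-cut, using a transfer theorem from \cite{fkk}. They then estimate the probability of long monochromatic runs in a random colouring, over candidate solutions of all sizes. Their proof of the second has three cases. One is covered by the simulation of $\wkl+\rttt$ in $\rca$ from \cite{kwy}. The other two pass through an auxiliary theory, as in \cite{kowalik}, and one of them composes two forcing interpretations.

In this paper, we give simpler proofs of both theorems. For $\crttt$, we keep two observations from \cite{ks}: stability produces long runs, and the cardinality of a sufficiently short unbounded set is a cut that is not closed under doubling. The new step is to align the runs with a fixed partition into blocks. Points then outnumber blocks, so many points have a run of the same colour on the same block. This is a monochromatic rectangle, which the counting argument of Erd\H{o}s \cite{erdos} excludes. No change of model and no analysis of random runs is needed.

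For $\srttt$, the same pigeonhole step gives the required finite bound. The main saving, however, is in the forcing. We take as conditions \emph{sequences} of finite sets whose sizes are not bounded by any element of a given cut. One generic filter then yields both an ultrapower, as in \cite{kowalik}, and a cut in it, as in \cite{kwy}. Such sequences exist however much induction holds, so the three cases and the auxiliary theory disappear. We do not revisit the further result of \cite{ks} that $\srttt$ implies quasipolynomial closure of $\Icut$.

Section \ref{sec:prelim} collects the background. We treat $\crttt$ in Section \ref{sec:crt}, prove the finite bound for $\srttt$ in Section \ref{sec:bound}, and give the simulation in Section \ref{sec:forcing}. No result of \cite{ks} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{hp} for weak fragments of arithmetic. The theory $\rcas$ of \cite{ss} has $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and the totality of exponentiation. It proves $\Sigma^0_1$ collection. Adding Weak K\"onig's Lemma gives $\wkls$.

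Finite sets are identified with their binary codes. We put $[m]=\{0,\dots,m-1\}$, and $R<B$ means that each element of $R$ is below each element of $B$. A \emph{cut} is a nonempty initial segment closed under successor. If $I$ is a cut in $K\vDash\EA$, then $\cod(K/I)$ consists of the intersections of $I$ with the finite sets of $K$. If $I$ is proper and closed under exponentiation, then $(I,\cod(K/I))\vDash\wkls$ \cite[Theorem 4.8]{ss}.

A number $k$ belongs to $\Icut$ if every unbounded set has a $k$-element subset. Provably in $\rcas$, this is the intersection of all $\Sigma^0_1$-definable cuts, and it is closed under addition and multiplication (see \cite[Section 2]{kowalik}).

A \emph{colouring} assigns a value $f(x,y)\in\{0,1\}$ to each pair $x<y$ from a given set. It is \emph{stable} on an unbounded set $C$ if, for each $x\in C$, the value $f(x,y)$ is the same for all sufficiently large $y\in C$. A set is \emph{homogeneous} if all its pairs have one colour. The principle $\crttt$ says that each colouring of $\IN$ is stable on some unbounded set. The principle $\srttt$ says that each colouring that is stable on $\IN$ has an unbounded homogeneous set.

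A $\forall\Pi^0_3$ sentence is the universal closure, in both sorts, of a $\Pi^0_3$ formula. A theory $S$ \emph{polynomially simulates} $T$ for a class $\Gamma$ if $T$-proofs of sentences in $\Gamma$ can be turned into $S$-proofs of the same sentences in polynomial time. We use a Hilbert-style calculus and the usual finite axiomatizations of $\rcas$ and $\wkls$, which are polynomially equivalent to the schematic ones (see \cite[Section 2]{kowalik}). The binary numeral for $e$, a closed term of size $O(\log e)$, is written $\underline e$.

\section{Cohesive Ramsey's Theorem and exponential closure}\label{sec:crt}

\begin{theorem}[{\cite[Theorem 3.1]{ks}}]\label{thm:crt}
Provably in $\rcas+\crttt$, if $k\in\Icut$, then $2^k\in\Icut$.
\end{theorem}

We need only the bipartite form of Erd\H{o}s's bound \cite{erdos}. The resulting colouring is pulled back to $\IN$ as in the argument for $\rttt$ in \cite[Lemma 3.2]{kwy}.

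\begin{lemma}\label{lem:erdos}
$(\EA)$ Let $k\ge1$ and $m=2k+1$. Some $g\colon[2^k]\times[2^k]\to2$ is not constant on any $R\times B$ with $|R|=|B|=m$.
\end{lemma}

\begin{proof}
There are at most $2^{2km}$ such rectangles. Each is monochromatic for a fraction $2^{1-m^2}$ of all functions $g$, and $2^{2km}\cdot2^{1-m^2}=2^{1-m}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crt}]
Suppose that $k\in\Icut$ and that some unbounded set $A$ has no subset of size $2^k$. Then $k\ge1$. Take $m$ and $g$ from Lemma \ref{lem:erdos}, and put
\[
r(x)=|A\cap[x]|<2^k,\qquad f(x,y)=g(r(x),r(y)).
\]
By $\crttt$, the colouring $f$ is stable on an unbounded set $C$. Each fibre of $r$ is bounded. So, keeping only the least element of $C$ in each fibre that it meets, we may assume that $r$ is injective on $C$.

Split $C$ into consecutive blocks $B_0<B_1<\cdots$ of size $4m$. Since $4m\in\Icut$, every block can be completed, and the indices of the blocks form a $\Sigma^0_1$-cut $J$. The injectivity of $r$ gives $2^k\notin J$. Hence there is $b\in J$ with $2b\notin J$, for otherwise $\{d\mid 2^d\in J\}$ would be a $\Sigma^0_1$-cut omitting $k$.

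Let $x$ be one of the $4mb$ points in the first $b$ blocks. By stability, there are a block $B_j$ above $x$ and a colour $i$ such that $f(x,y)=i$ for all $y\in B_j$. By $\Sigma^0_1$ collection, we can choose $(j,i)$ as a finite function of $x$. Since $j<2b$, there are at most $4b$ possible pairs, so some set $R$ of $m$ points shares one pair $(j,i)$. Then $g$ is constant on $r(R)\times r(B_j)$, whose sides have sizes $m$ and $4m$. This contradicts the choice of $g$.
\end{proof}

This theorem is the source of the corollaries in \cite[Section 3]{ks}: over $\rcas$, the principle $\crttt$ has non-elementary speedup, does not follow from $\cac$, and is not $\Pi_4$-conservative. Their derivations are unchanged.

\section{Stable Ramsey's Theorem: a finite bound}\label{sec:bound}

We use a variant of the upper bound in \cite[Section 4]{ks}. It is stated as a dichotomy for arbitrary colourings, so that we shall not have to analyse what it means to force stability.

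\begin{definition}
A finite set $\{x_0<\dots<x_\ell\}$ is \emph{alternating} for $f$ if $f(x_0,x_j)\ne f(x_0,x_{j+1})$ whenever $0<j<\ell$. A finite set is \emph{good} for $f$ if it is homogeneous or alternating.
\end{definition}

As in \cite{ks}, we find monochromatic rectangles repeatedly and apply the product argument of \cite[Lemma 1.4]{eh}. The rectangles now come from the pigeonhole step of Section \ref{sec:crt}.

\begin{lemma}\label{lem:good}
$(\EA)$ Every colouring $f$ of a finite set with at least $2^{2d(d+2)}$ elements has a good set of size at least $2^d$.
\end{lemma}

\begin{proof}
Let $k=2^d$, and suppose that all alternating sets have size less than $k$. If $\{x\}<B_1<\dots<B_k$, then $f(x,-)$ is constant on some $B_j$. Otherwise we could pick $x_j\in B_j$ with $f(x,x_j)=j\bmod2$ for each $j$, and $\{x,x_1,\dots,x_k\}$ would be alternating.

We show by induction on $t\le2d$ that every subset $W$ of size $(3k)^t$ contains homogeneous sets $H_0,H_1$, of colours $0,1$ respectively, with $|H_0||H_1|\ge2^t$. All quantifiers here are bounded. For $t=0$, take $H_0=H_1=W$.

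If $|W|=(3k)^{t+1}$, split $W$ into $3k$ consecutive blocks of size $m=(3k)^t$. For each of the $2km$ points $x$ in the first $2k$ blocks, $f(x,-)$ is constant on one of the last $k$ blocks. So some set $R$ of $m$ points shares a block $B$ and a colour $i$. The inductive hypothesis gives $H_0,H_1\subseteq R$ and $H'_0,H'_1\subseteq B$. Take $H_i\cup H'_i$ for colour $i$, and the larger of $H_{1-i},H'_{1-i}$ for the other colour. The product of their sizes is at least $|H_0||H_1|+|H'_0||H'_1|\ge2^{t+1}$.

Since $(3k)^{2d}\le2^{2d(d+2)}$, the case $t=2d$ gives a homogeneous set of size at least $2^d$.
\end{proof}

\section{Polynomial simulation by a single forcing}\label{sec:forcing}

\begin{theorem}[{\cite[Theorem 5.1]{ks}}]\label{thm:srt}
$\rcas$ polynomially simulates $\wkls+\srttt$ for $\forall\Pi^0_3$ sentences.
\end{theorem}

Given a counterexample to a $\forall\Pi^0_3$ sentence, we shall force $\wkls+\srttt$ together with the existence of a counterexample. We first recall two general tools, neither of which involves Ramsey theory.

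\paragraph{Forcing interpretations.}
The method is due to Avigad \cite{avigad}, and we use the version in \cite[Section 1]{kwy}. Let $T$ be a finite theory in a finite language. Suppose that a theory $S$ defines a nonempty preorder of conditions, a class of names, a relation $p\Vdash v\defd$ (``$v$ is a valid name''), and relations $p\Vdash\alpha(\bar v)$ for the unnested atomic formulas $\alpha$ of the language of $T$. Forcing a formula always includes forcing its parameters to be valid. Subject to this, $p$ forces $\neg\varphi$ if no extension of $p$ forces $\varphi$. It forces $\varphi\to\chi$ if every extension forcing $\varphi$ has an extension forcing $\chi$. It forces $\forall x\,\varphi(x)$ if, for every $v$, every extension forcing $v\defd$ has an extension forcing $\varphi(v)$.

These data form a \emph{forcing interpretation} of $T$ in $S$ if $S$ proves that:
\begin{enumerate}[(i)]
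\item the relations $p\Vdash v\defd$ and $p\Vdash\alpha(\bar v)$ pass to extensions, and they hold at $p$ whenever they hold densely below $p$;
\item valid names exist densely, and the equality axioms and the totality of the function symbols are forced;
\item every condition forces the axioms of $T$.
\end{enumerate}
We then have \emph{feasible soundness} \cite[Proposition 1.14]{kwy}: from a proof of $\chi(\bar v)$ in $T+\varphi(\bar v)$, one computes in polynomial time an $S$-proof that every condition forcing $\varphi(\bar v)$ forces $\chi(\bar v)$.

Since (iii) is a single sentence, we may check it semantically. Assume (i) and (ii). Take a countable model of $S$ and a \emph{generic} filter $G$, that is, one meeting every dense class definable with parameters. The names made valid by members of $G$, modulo forced equality, form the \emph{generic structure}. By the usual truth lemma, it satisfies exactly the sentences forced by members of $G$. A condition that does not force a sentence has an extension forcing its negation, and that extension lies in a generic filter. So, by the completeness theorem, $S$ proves (iii) as soon as all generic structures satisfy $T$.

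\paragraph{A universal formula.}
The following standard normal form lets us deal with all $\forall\Pi^0_3$ sentences at once.

\begin{lemma}\label{lem:universal}
There is a $\Delta^0_0$ formula $\delta(e,y,z,X)$, which refers to $X$ only below $z$, with the following property. Let
\[
\xi(e):=\exists X\,\forall y\,\exists z\,\delta(e,y,z,X).
\]
From a $\forall\Pi^0_3$ sentence $\psi$, one computes in polynomial time a number $e$ and an $\rcas$-proof of $\neg\psi\leftrightarrow\xi(\underline e)$.
\end{lemma}

\begin{proof}
Use the usual $\Delta^0_1$ satisfaction relation for bounded formulas (see \cite[Section V.5]{hp}), relativized to set parameters. Its Tarski conditions are provable in $\rcas$. Write $\neg\psi$ as $\exists\bar X\,\exists\bar u\,\forall\bar y\,\exists\bar z\,\theta$ with $\theta$ bounded, and let $e$ be its code. Read a set $X$ as an assignment to $\bar X,\bar u$, and a number $y$ as an assignment to $\bar y$. Then ``some assignment to $\bar z$ satisfies $\theta$'' is a fixed $\Sigma^0_1$ formula in $e,y,X$. Write it as $\exists z\,\delta$, with $z$ bounding the witnesses and all queries to $X$. The proof of the equivalence unpacks the assignments and applies one Tarski condition for each subterm and subformula of $\theta$, so it can be written down in polynomial time.
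\end{proof}

With a new number constant $c$ and a new set constant $Z$, let
\[
S=\rcas+\forall y\,\exists z\,\delta(c,y,z,Z),\qquad
T=\wkls+\srttt+\xi(c).
\]

\paragraph{The forcing.}
We work in $S$. Let $h(y)$ be the least $z$ with $\delta(c,y,z,Z)$. Define a set $A$ by starting at $c+5$ and always taking the least next element allowed by the requirement
\begin{equation}\label{eq:sparse}
2^x<x'\quad\text{and}\quad\max_{y\le x}h(y)<x'\qquad\text{for }x<x'\text{ in }A.
\end{equation}
This set exists by $\Delta^0_1$ comprehension. It has no greatest element, so it is unbounded.

Like \cite{ks}, we shorten $\Icut$ by Solovay's method. The cut $L_0=\{d\mid2^d\in\Icut\}$ is closed under addition. Hence
\[
L=\{d\mid\forall a\in L_0\ (da\in L_0)\}
\]
is a subcut of $L_0$ closed under addition and multiplication.

A sequence $p=(p_n)_{n\in\IN}$ of finite subsets of $A$ is a \emph{condition} if
\[
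\forall d\in L\ \exists n\ \ |p_n|\ge2^d.
\]
For example, $p_n=A\cap[n]$ defines a condition, since $2^d\in\Icut$ for $d\in L$. We put $q\condle p$ if $q_n\subseteq p_n$ for all $n$.

A $\Delta^0_1$ property $P(n,x)$ holds \emph{almost everywhere} (a.e.) on $p$ if its sequence of exceptions $(\{x\in p_n\mid\neg P(n,x)\})_{n\in\IN}$ is not a condition. We note two facts, the first of which holds because $L$ is closed under successor.
\begin{enumerate}[(a)]
\item The conjunction of two properties that hold a.e.\ on $p$ holds a.e.\ on $p$. In particular, one extra exception in each $p_n$ is harmless.
\item If $P$ does not hold a.e.\ on $p$, then its exceptions form a condition $q\condle p$ on which $P$ fails everywhere.
\end{enumerate}

\emph{Names} of either sort are functions from $\IN$ to $\IN$. The values of a set name $V$ are read as finite sets, and $V$ is always valid. For number names $v,\bar v$ and atomic $\alpha$, let
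\begin{align*}
p\Vdash v\defd &\iff v(n)<x\text{ holds a.e.\ on }p,\\
p\Vdash\alpha(\bar v,\bar V) &\iff p\Vdash\bar v\defd\text{ and }\alpha(\bar v(n),\bar V(n))\text{ holds a.e.\ on }p.
\end{align*}

\begin{lemma}\label{lem:forcing}
These definitions give a forcing interpretation of $T$ in $S$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and the rest of (i) follows from (a) and (b). The equality axioms hold at each $n$, so they are forced by (a). Constant functions with value at most $c+4$ are always valid, which provides names for $0$, $1$ and $c$. Moreover,
\begin{equation}\label{eq:closure}
\text{if $p$ forces $u,v$ to be valid, it does so for $u+v$, $uv$, $2^u$ and $h\circ u$.}
\end{equation}
Indeed, if $x$ is the first element of $p_n$ above $u(n)$ and $v(n)$, then by \eqref{eq:sparse} all later elements of $p_n$ exceed the four new values. So there is at most one new exception in each $p_n$. This proves (ii).

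For (iii), let $G$ be generic over a countable model $(M,\mathcal X)\vDash S$. From now on, ``a.e.'' means a.e.\ on some member of $G$. By (a), (b) and genericity, the properties that hold a.e.\ form an ultrafilter on the subsets of $M^2$ in $\mathcal X$. Note that $x\in p_n$ holds a.e.\ for each $p\in G$.

Let $K$ consist of the classes $v_G$ of all functions $v\colon M\to M$ in $\mathcal X$ modulo equality a.e., with the pointwise operations. \L o\'s's theorem holds for bounded formulas $\varphi$:
\[
K\vDash\varphi(\bar v_G)\iff\varphi(\bar v(n))\text{ holds a.e.}
\]
The usual induction applies because the least witness to a bounded quantifier is a function in $\mathcal X$. As $\mathrm I\Delta_0$ has $\Pi_1$ axioms and $2^v$ is a name whenever $v$ is, we get $K\vDash\EA$. Put
\[
I=\{v_G\mid v(n)<x\text{ holds a.e.}\}.
\]
By \eqref{eq:closure}, this is a cut closed under exponentiation. It is proper, since for $p\in G$ it omits the class of $n\mapsto\max p_n$ (where $\max\emptyset=0$). By the definition of forcing for atoms, the generic structure is $(I,\cod(K/I))$. It therefore satisfies $\wkls$.

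\emph{The generic structure satisfies $\xi(c)$.} Fix $p\in G$ and let $V(n)=Z\cap[\max p_n]$. If $u_G\in I$, then $(h\circ u)_G\in I$ by \eqref{eq:closure}. So a.e.\ we have $h(u(n))<x\le\max p_n$, and consequently $\delta(c,u(n),h(u(n)),V(n))$. By \L o\'s's theorem and the absoluteness of bounded formulas between $K$ and $I$, the set $V_G\cap I$ witnesses $\xi(c)$.

\emph{The generic structure satisfies $\srttt$.} Identify a colouring with its set of pairs of colour $1$, and let $f=F_G\cap I$ be stable on $I$. Given any condition $p$, let $q_n$ be a largest subset of $p_n$ that is good for $F(n)$, choosing the one with least code. If $d\in L$, then $2d(d+2)\in L$, so Lemma \ref{lem:good} gives $|q_n|\ge2^d$ for some $n$. Thus $q$ is a condition extending $p$. By genericity, there is $q\in G$ such that every $q_n$ is good for $F(n)$. Goodness is a bounded property, so $Q=q_G$ is good for $F_G$ in $K$.

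The set $Q\cap I$ is unbounded in $I$. To see this, take $u_G\in I$, and let $w(n)$ be the first element of $q_n$ above $u(n)$, or $0$ if there is none. For every $x\in q_n$ above $u(n)$ except the first, we have $w(n)\in q_n$ and $u(n)<w(n)<x$. So this holds a.e., which gives $u_G<w_G\in Q\cap I$.

If $Q$ were alternating, then $f(\min Q,-)$ would take both values unboundedly often in $I$, contrary to stability. Hence $Q\cap I$ is an unbounded homogeneous set for $f$.
\end{proof}

\paragraph{The proof transformation.}
It remains to apply feasible soundness.

\begin{proof}[Proof of Theorem \ref{thm:srt}]
Suppose we are given a proof of a $\forall\Pi^0_3$ sentence $\psi$ in $\wkls+\srttt$. Each of the following steps takes polynomial time.

Lemma \ref{lem:universal} yields a number $e$ and a proof of $0=1$ in $T+(c=\underline e)$. No condition forces $0=1$. So Lemma \ref{lem:forcing} and feasible soundness give an $S$-proof that no condition forces $c=\underline e$.

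On the other hand, reason in $S$ and assume $c=\underline e$. Each subterm $t$ of $\underline e$ has value at most $c+4$, so the constant function $v_t$ with that value is a valid name. We prove that $v_t=t$ is forced, going through the $O(\log e)$ subterms in order. For $t=t_1+t_2$, the atom $v_t=v_{t_1}+v_{t_2}$ is forced by definition, and feasible soundness combines it with the equations for $t_1$ and $t_2$. Products are treated in the same way. Since $c=v_{\underline e}$ is also forced, every condition forces $c=\underline e$.

Together these give an $S$-proof of $c\ne\underline e$. Discharge the extra axiom of $S$, replace $c$ and $Z$ by fresh variables, and generalize. The result is an $\rcas$-proof of $\forall a\,(\xi(a)\to a\ne\underline e)$, and hence of $\neg\xi(\underline e)$. By Lemma \ref{lem:universal}, we obtain an $\rcas$-proof of $\psi$.
\end{proof}

\end{document}
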